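\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
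\DeclareMathOperator{\exc}{exc}

\title[Minimal relations for the Hilbert scheme of points]{Minimal relations in the cohomology ring of the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational cohomology ring of the Hilbert scheme of $n$ points in the plane is the associated graded ring of the class algebra of the symmetric group. It has $\lfloor n/2\rfloor$ minimal generators, and its relations start just above degree $n/2$.

We give an explicit family of relations which presents this ring for every $n$, and we prove that it is minimal in all degrees up to $(5n+8)/7$. In this range we obtain an exact formula for the number of minimal relations. The proof turns the multiplication operators into commuting derivations and studies their invariants.

We also find the asymptotic number of minimal relations in all degrees up to $(5/6-\varepsilon)n$, and we show that the constant $5/6$ is optimal for this formula. The total number of minimal relations lies between $p(n)^{0.57}$ and $p(n)^{0.78}$ for large $n$, where $p(n)$ is the number of partitions of $n$. The exact count above degree $(5n+8)/7$ is left open.
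\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert schemes}
The \textit{Hilbert scheme} $\Hilb^n(\mathbb C^2)$ is the variety of ideals of codimension $n$ in $\mathbb C[x,y]$. Its cohomology vanishes in odd degrees, and we write
$$\mcA_n=\bigoplus_{d\geq 0}\mcA_{n,d},\qquad \mcA_{n,d}:=H^{2d}\big(\Hilb^n(\mathbb C^2);\Q\big).$$
In this paper, the elements of $\mcA_{n,d}$ are said to have \textit{degree} $d$. Ellingsrud and Str\o mme proved that the dimension of $\mcA_{n,d}$ is the number of partitions of $n$ with $n-d$ parts \cite{ES}.

The ring $\mcA_n$ also has a combinatorial description, due to Lehn and Sorger \cite{LS} and to Vasserot \cite{Vasserot}. Filter the center of $\Q[\mathfrak S_n]$ by the number of transpositions needed to write a permutation. Then $\mcA_n$ is the associated graded ring. Its structure coefficients count minimal factorizations of permutations, and their study goes back to Farahat and Higman \cite{FH}.

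\subsection{Multiplication operators}
Let $\Lambda:=\Q[\gamma_1,\gamma_2,\dots]$, with $\gamma_i$ of degree $i$. We consider the graded ring morphism
$$\pi_n:\Lambda\longrightarrow\mcA_n,\qquad \gamma_i\longmapsto(-1)^i\,i!\,\ch_i(\mathcal T_n),$$
where $\mathcal T_n$ is the tautological bundle of rank $n$. Let $\mcP:=\Q[p_1,p_2,\dots]$, and write $p_\lambda:=p_{\lambda_1}p_{\lambda_2}\cdots$ for a partition $\lambda$. The following theorem of Lehn is the only geometric result that we use.

\begin{thm}[\cite{Lehn}, see also \cite{LS}]\label{thm Lehn}
There is a linear isomorphism $\bigoplus_{n\geq0}\mcA_n\simeq\mcP$ with the following properties. The space $\mcA_{n,d}$ is spanned by the $p_\lambda$, where $\lambda$ is a partition of $n$ with $n-d$ parts. The unit of $\mcA_n$ is $p_1^n/n!$. For $i\geq1$, multiplication by $\pi_n(\gamma_i)$ is given by the operator
$$\D_i:=\frac1{i+1}\sum_{k_0,\dots,k_i\geq1}p_{k_0+\dots+k_i}\,\frac{k_0\partial}{\partial p_{k_0}}\cdots\frac{k_i\partial}{\partial p_{k_i}}.$$
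\end{thm}

\subsection{Stable classes}
We call a partition \textit{proper} if it has no part equal to $1$. The \textit{degree} of a partition $\rho$ is its size minus its length, $|\rho|-\ell(\rho)$. Given variables $u_2,u_3,\dots$, we set
\begin{equation}\label{eq t}
t_i:=-\frac1i\,[z^i]\left(1+u_2z+u_3z^2+\cdots\right)^{-i},
\end{equation}
and we define polynomials $K_\rho\in\Lambda$, indexed by proper partitions, by
\begin{equation}\label{eq def K}
\exp\Big(\sum_{i\geq1}t_i\gamma_i\Big)=\sum_\rho K_\rho\,u_{\rho_1}u_{\rho_2}\cdots.
\end{equation}
The polynomial $K_\rho$ is homogeneous, of the same degree as $\rho$. For example, $K_{[i+1]}=\gamma_i$, and
$$K_{[2,2]}=\tfrac12\gamma_1^2-\tfrac32\gamma_2,\qquad K_{[3,2]}=\gamma_1\gamma_2-4\gamma_3,\qquad K_{[2,2,2]}=\tfrac16\gamma_1^3-\tfrac32\gamma_1\gamma_2+\tfrac{10}3\gamma_3.$$
In the class algebra, $K_\rho$ corresponds to the sum of the permutations whose non-trivial cycles have lengths $\rho_1,\rho_2,\dots$. This sum is empty when $|\rho|>n$, and this gives a first presentation of $\mcA_n$.

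\begin{prop}\label{prop stable}
The polynomials $K_\rho$ form a basis of $\Lambda$. The morphism $\pi_n$ is surjective, and its kernel $\mcI_n$ is spanned by the $K_\rho$ with $|\rho|>n$.
\end{prop}

This proposition is not new: up to the choice of generators it is the presentation of \cite{LS}, and the use of Lagrange inversion in this context is due to Macdonald \cite[Chapter I, Section 7]{Macdonald} and to Goulden and Jackson \cite{GJ}. We give a short proof in Section \ref{sec stable}.

\subsection{Minimal presentations}
The presentation above is very redundant. For $d>n/2$, the relation $K_{[2^d]}=0$ expresses $\gamma_d$ in terms of $\gamma_1,\dots,\gamma_{d-1}$. We denote by $\overline K_\rho$ the element of
$$\mcS_n:=\Q[\gamma_1,\dots,\gamma_{\lfloor n/2\rfloor}]$$
obtained from $K_\rho$ after these eliminations. Then $\mcA_n=\mcS_n/\mcR_n$ for an ideal $\mcR_n$ which is zero in degrees at most $n/2$, so no further generator can be removed. The space of \textit{minimal relations} is $\mcR_n/\mcS_n^+\mcR_n$, where $\mcS_n^+$ is the ideal of elements without constant term. We denote by $r(n,d)$ its dimension in degree $d$, and by $r(n)$ its total dimension. These numbers depend only on the graded ring $\mcA_n$.

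The problem of finding a minimal presentation of $\mcA_n$ goes back to Lehn and Sorger \cite{LS}, who treated small values of $n$ by computer. Bianchi, Christgau and Pedersen \cite{BCP} proved that the minimal number of generators is $\lfloor n/2\rfloor$, located the relations of lowest degree, and computed all minimal relations for small $n$. We are not aware of any formula for $r(n,d)$ in which $d-n/2$ is allowed to grow.

\subsection{Main theorem}
The relations that we keep are indexed by the following partitions.

\begin{defi}\label{def admissible}
A proper partition $\rho$ is \emph{admissible} if all its even parts are equal to $2$, and if the number $m_2(\rho)$ of these parts satisfies
$$m_2(\rho)\geq\sum_{i:\ \rho_i\geq5}\left\lfloor\frac{\rho_i+1}4\right\rfloor.$$
\end{defi}

We also define integers $\alpha_s$ and $\beta_s$, equal to $0$ for $s\leq 0$, by
\begin{align*}
\sum_s\alpha_sx^s&=\frac x{1-x}\prod_{2\nmid k}\frac1{1-x^k}=x+2x^2+3x^3+5x^4+7x^5+10x^6+\cdots,\\
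\sum_s\beta_sx^s&=\frac{x^3}{(1-x)(1-x^2)}\prod_{3\nmid k}\frac1{1-x^k}=x^3+2x^4+5x^5+8x^6+\cdots.
\end{align*}

\begin{thm}\label{thm main}
Fix $n\geq1$, and consider the polynomials $\overline K_\rho$, where $\rho$ runs over the admissible partitions of size $|\rho|>n$ having at least one odd part.
\begin{enumerate}
\item These polynomials generate the ideal $\mcR_n$.
\item If $n/2<d\leq(5n+8)/7$, then those of degree $d$ form a basis of the space of minimal relations of degree $d$, and
\begin{equation}\label{eq main}
r(n,d)=\alpha_{2d-n}-\beta_{3d-2n}-1.
\end{equation}
\end{enumerate}
\end{thm}

For instance, when $n=10$ the minimal relations of degree at most $8$ are indexed by the following partitions.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$d=6$&$[3,2^4]$\\ \hline
$d=7$&$[3,2^5],\ [3^2,2^3],\ [3^3,2],\ [5,2^3]$\\ \hline
$d=8$&$[3,2^6],\ [3^2,2^4],\ [3^3,2^2],\ [3^4],\ [5,2^4],\ [5,3,2^2],\ [7,2^2]$\\ \hline
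\end{tabular}
\end{center}

Since $\beta_s=0$ for $s\leq2$, the theorem shows that the table of the numbers $r(n,d)$ stabilizes along the diagonals $(n,d)\mapsto(n+2,d+1)$, and it gives all the stable values.

\begin{cor}
If $n/2<d\leq(2n+2)/3$, then $r(n,d)$ is the number of non-empty partitions into odd parts of size less than $2d-n$.
\end{cor}

The proof of Theorem \ref{thm main} uses the fact that the adjoints of the operators $\D_i$ are derivations. They are the flows $\partial v/\partial t_i=v^i\,z\,\partial v/\partial z$ of the dispersionless KdV hierarchy, whose relation to the class algebra is well known, see \textit{e.g.} \cite{Dubrovin}. Once all values of $n$ are considered together, the minimal relations become dual to the first cohomology group of these flows. We study this group by stratifying the series $v$ according to their order of vanishing at $z=0$, in the manner of a Cousin complex \cite{Kempf}.

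\subsection{Asymptotic number of relations}
Above degree $(5n+8)/7$ the relations of Theorem \ref{thm main} need not be minimal, and we do not determine $r(n,d)$ exactly. The bounds obtained in the proof are nevertheless valid in all degrees, and they give the following result. Here $p(n)=\dim\mcA_n$ is the number of partitions of $n$.

\begin{thm}\label{thm asymptotic}
Fix $\varepsilon>0$ and let $n\to\infty$.
\begin{enumerate}
\item Uniformly for $n/2<d\leq(5/6-\varepsilon)n$, we have $r(n,d)+1=(1+o(1))\,\alpha_{2d-n}$.
\item Uniformly for $d\geq(5/6+\varepsilon)n$, we have $r(n,d)=o(\alpha_{2d-n})$.
\item The total number of minimal relations satisfies
$$p(n)^{\sqrt{1/3}-o(1)}\leq r(n)\leq p(n)^{\sqrt{3/5}+o(1)}.$$
\end{enumerate}
\end{thm}

In particular $\log r(n)$ is of order $\sqrt n$, and the rings $\mcA_n$ have no graded presentation with a number of relations polynomial in $n$.

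\subsection{Higher syzygies}
The absence of relations in degrees at most $n/2$ is the first case of a bound which holds at every step of the minimal free resolution.

\begin{thm}\label{thm syzygies}
For any $j\geq1$, the space $\Tor_j^{\mcS_n}(\mcA_n,\Q)$ vanishes in all degrees less than $\frac{jn}{j+1}+\frac j2$.
\end{thm}

\subsection{Outline of the paper}
Section \ref{sec prelim} fixes the notation and introduces the derivations and their cohomology. In Section \ref{sec stable}, we prove Proposition \ref{prop stable} and we express $r(n,d)$ in terms of this cohomology. The main theorem is proved in Section \ref{sec main}, except for a lemma on binomial coefficients which is proved in Appendix \ref{appendix}. Sections \ref{sec asymptotic} and \ref{sec syzygies} contain the proofs of Theorems \ref{thm asymptotic} and \ref{thm syzygies}.

\section{Preliminaries}\label{sec prelim}

\subsection{Partitions}
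For a partition $\lambda$, we write $m_i(\lambda)$ for the multiplicity of the part $i$, and $z_\lambda:=\prod_i i^{m_i(\lambda)}m_i(\lambda)!$. A proper partition of degree $d$ has size at most $2d$. Subtracting $1$ from each part shows that there are $p(d)$ such partitions.

For $m\geq1$, let $q_m(s)$ be the number of partitions of $s$ with no part divisible by $m$, with $q_m(s)=0$ for $s<0$. Note that $q_1(s)=0$ unless $s=0$. We have
\begin{equation}\label{eq alpha beta}
\alpha_{2d-n}=\sum_{N>n}q_2(2d-N),\qquad \beta_{3d-2n}=\sum_{N>n}\ \sum_{s<3d-2N}q_3(s).
\end{equation}
We will use the classical estimates \cite{HR,Hagis}
\begin{equation}\label{eq HR}
\log p(s)\sim\pi\sqrt{2s/3},\qquad\log q_2(s)\sim\pi\sqrt{s/3},\qquad\log q_3(s)\sim\pi\sqrt{4s/9}.
\end{equation}

\subsection{Derivations}
We equip $\mcP$ with the scalar product $\langle p_\lambda,p_\mu\rangle=z_\lambda\delta_{\lambda,\mu}$, for which the adjoint of $p_k$ is $k\,\partial/\partial p_k$. The adjoint of $\D_i$ is then the derivation $\X_i$ of $\mcP$ defined by
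\begin{equation}\label{eq X}
\X_i\,p_k=\frac k{i+1}\,[z^k]\,v(z)^{i+1},\qquad\text{where } v(z):=\sum_{k\geq1}p_kz^k.
\end{equation}
The operators $\D_i$ commute by Theorem \ref{thm Lehn}, hence so do the $\X_i$. We give $p_k$ the \textit{bidegree} $(k,1)$, so that $\X_i$ has bidegree $(0,i)$.

The polynomial $\X_ip_k$ lies in the ideal $(p_1,\dots,p_{k-1})$. Hence the derivations $\X_i$ act on each of the quotients
$$\mcP_m:=\mcP/(p_1,\dots,p_{m-1})=\Q[p_m,p_{m+1},\dots].$$
In $\mcP_m$ we have $\X_ip_k=0$ for $k<m(i+1)$. In particular $\X_ip_m=0$, and the $\X_i$ also act on $\mcP_m[p_m^{-1}]$. An element killed by all the $\X_i$ will be called an \textit{invariant}.

\subsection{Cohomology}
Let $\xi_1,\xi_2,\dots$ be anticommuting variables, with $\xi_i$ of bidegree $(0,-i)$. We consider the complex
$$\mcP_m\otimes\textstyle\bigwedge(\xi_1,\xi_2,\dots),\qquad\delta:=\displaystyle\sum_{i\geq1}\xi_i\X_i,$$
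whose cohomological degree is the number of factors $\xi_i$. The differential $\delta$ preserves the bidegree. For $N,M\in\mathbb Z$, we denote by $H^j_m(N,M)$ the $j$-th cohomology space in bidegree $(N,M)$, and by $h^j_m(N,M)$ its dimension.

We will also use the same complex with $\mcP_m[p_m^{-1}]$ in place of $\mcP_m$. Both complexes are finite-dimensional in each bidegree. Indeed, a monomial $\xi_{i_1}\cdots\xi_{i_j}\prod_{k\geq m}p_k^{e_k}$ of bidegree $(N,M)$ satisfies
\begin{equation}\label{eq finite}
m(i_1+\dots+i_j)+\sum_{k>m}(k-m)e_k=N-mM,
\end{equation}
and $e_m$ is determined by the other exponents.

Multiplication by $p_m$ gives an exact sequence $0\to\mcP_m\to\mcP_m\to\mcP_{m+1}\to0$, compatible with the $\X_i$. We obtain the long exact sequence
\begin{multline}\label{eq LES}
\cdots\to H^{j-1}_{m+1}(N+m,M+1)\to H^j_m(N,M)\\
\xrightarrow{\ p_m\ }H^j_m(N+m,M+1)\to H^j_{m+1}(N+m,M+1)\to\cdots.
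\end{multline}

\section{Stable classes and proof of Proposition \ref{prop stable}}\label{sec stable}

\subsection{Proof of Proposition \ref{prop stable}}
\begin{proof}
We first regard $t_1,t_2,\dots$ as independent variables. Since the $\X_i$ are commuting derivations, $\exp(\sum t_i\X_i)$ is a ring morphism. Apply it to the coefficients of $v(z)$, and then set $p_1=1$ and $p_k=0$ for $k\geq2$. We obtain a series $V=\sum_{k\geq1}u_kz^k$ with $u_1=1$. By \eqref{eq X},
$$\frac{\partial V}{\partial t_i}=V^i\,z\frac{\partial V}{\partial z},\qquad V\big|_{t=0}=z.$$
These equations determine the $u_k$ by induction on $k$. Implicit differentiation shows that the solution of $V=z\exp(\sum t_iV^i)$ satisfies them. Hence $\sum t_iV^i=\log(V/z)$, and
$$i\,t_i=\operatorname{Res}\,V^{-i}\left(\frac{dV}V-\frac{dz}z\right)=-[z^i](V/z)^{-i}.$$
This is \eqref{eq t}. It is an invertible change of variables, because $t_i-u_{i+1}$ is a polynomial in $u_2,\dots,u_i$.

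Taking the scalar product with $\exp(\sum u_kp_k/k)$ amounts to substituting $u_k$ for $p_k$. By adjunction, the definition of the $u_k$ therefore gives
$$\exp\Big(\sum_{i\geq1}t_i\D_i\Big)\cdot e^{p_1}=\exp\Big(\sum_{k\geq1}\frac{u_kp_k}k\Big).$$
We extract the coefficient of $u_{\rho_1}u_{\rho_2}\cdots$ and we use Theorem \ref{thm Lehn}. We get
\begin{equation}\label{eq pi K}
\pi_n(K_\rho)=\begin{cases}\dfrac{p_\rho}{z_\rho}\,\dfrac{p_1^{n-|\rho|}}{(n-|\rho|)!}&\text{if }|\rho|\leq n,\\[2mm]0&\text{otherwise.}\end{cases}
\end{equation}
Taking $n$ large shows that the $K_\rho$ are linearly independent. There are $p(d)$ of them in degree $d$, so they form a basis of $\Lambda$. The other assertions follow, since the non-zero elements in \eqref{eq pi K} form a basis of $\mcA_n$.
\end{proof}

\subsection{Links between relations and cohomology}
Let $\mm$ be the ideal of $\Lambda$ generated by all the $\gamma_i$.

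\begin{lem}\label{lem dictionary}
Fix $n\geq1$.
\begin{enumerate}
\item The ring $\Lambda$ is a polynomial ring over $\mcS_n$ in the variables $K_{[2^d]}$, $d>n/2$. These variables lie in $\mcI_n$.
\item The degree $d$ part of $\Tor_j^\Lambda(\mcA_n,\Q)$ is dual to $H^j_1(n,n-d)$.
\item For $d>n/2$, we have $r(n,d)+1=h^1_1(n,n-d)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq t} and \eqref{eq def K}, the coefficient of $\gamma_d$ in $K_{[2^d]}$ is $-\frac1d\binom{-d}d\neq0$, and the other terms involve only $\gamma_1,\dots,\gamma_{d-1}$. Together with Proposition \ref{prop stable}, this gives (1).

The spaces $\Tor_j^\Lambda(\mcA_n,\Q)$ are the homology spaces of the Koszul complex of the operators $\D_i$ on $\mcA_n$. In degree $d$, the $j$-th term of this complex is
$$\bigoplus_{i_1<\dots<i_j}\mcA_{n,\,d-i_1-\dots-i_j}.$$
Each summand is the part of $\mcP$ of bidegree $(n,n-d+i_1+\dots+i_j)$. The dual complex is thus the part of bidegree $(n,n-d)$ of the complex defining $H^j_1$. This gives (2).

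Let $\mcJ$ be the ideal generated by the variables in (1). We have $\Lambda=\mcS_n\oplus\mcJ$, and $\overline K_\rho$ is the projection of $K_\rho$ on $\mcS_n$. Moreover $\mcI_n=\mcR_n\oplus\mcJ$ and $\mm\mcI_n=\mcS_n^+\mcR_n\oplus\mm\mcJ$. Hence
$$\Tor_1^\Lambda(\mcA_n,\Q)=\mcI_n/\mm\mcI_n=\mcR_n/\mcS_n^+\mcR_n\oplus\mcJ/\mm\mcJ.$$
The last summand has dimension $1$ in each degree $d>n/2$, so (3) follows from (2).
\end{proof}

\section{Proof of the main theorem}\label{sec main}
We first prove a lower bound on $r(n,d)$. We then show that the admissible partitions give enough relations, which yields an upper bound. The two bounds will agree when $7d\leq5n+8$.

\subsection{Inverting \texorpdfstring{$p_m$}{pm}}
Let $\res_m$ be the specialization which sends $p_{2m},p_{3m},\dots$ to $0$.

\begin{lem}\label{lem localization}
Fix $m\geq1$ and a bidegree $(N,M)$.
\begin{enumerate}
\item The complex associated with $\mcP_m[p_m^{-1}]$ has no cohomology in positive degrees. The map $\res_m$ is a bijection from the invariants of $\mcP_m[p_m^{-1}]$ of bidegree $(N,M)$ to the elements of $\Q[p_m^{\pm1},\,p_k:k>m,\ m\nmid k]$ of the same bidegree.
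\item We have $h^0_m(N,M)\leq q_m(N-mM)$.
\item For $b$ large enough, $h^0_m(N+mb,M+b)=q_m(N-mM)$, and $H^j_m(N+mb,M+b)=0$ for all $j\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Define the \textit{height} of a monomial as its total degree in the variables $p_k$ with $k>m$. By \eqref{eq X}, the polynomial $\X_ip_k$ has a term of height $0$ only when $k=m(i+1)$, and this term is $m\,p_m^{i+1}$. Hence $\delta=\delta_0+\delta'$, where
$$\delta_0=\sum_{i\geq1}m\,p_m^{i+1}\xi_i\,\frac\partial{\partial p_{m(i+1)}}$$
lowers the height by $1$, and $\delta'$ does not lower it. Since $p_m$ is invertible, $\delta_0$ is the de Rham differential in the variables $p_{2m},p_{3m},\dots$, with $dp_{m(i+1)}=m\,p_m^{i+1}\xi_i$. By the Poincar\'e lemma, it has no cohomology in positive degrees, and its kernel in degree $0$ consists of the elements which do not involve these variables. By \eqref{eq finite}, this kernel has dimension $q_m(N-mM)$ in bidegree $(N,M)$.

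Let $x\neq0$ be a $\delta$-cocycle of bidegree $(N,M)$. Its component $x_0$ of smallest height is a $\delta_0$-cocycle. If $x$ has positive cohomological degree, then $x_0=\delta_0y$ for some $y$ homogeneous for the height, and all the terms of $x-\delta y$ have larger height than $x_0$. As the complex is finite-dimensional, repeating this step shows that $x$ is a coboundary.

If $x$ has cohomological degree $0$, then $\res_m(x_0)=x_0$, so $\res_m(x)\neq0$. Thus $\res_m$ is injective on invariants. The complexes defined by $\delta$ and by $\delta_0$ have the same Euler characteristic, so the space of invariants has dimension $q_m(N-mM)$. This proves (1), and (2) follows from the inclusion $\mcP_m\subset\mcP_m[p_m^{-1}]$.

Finally, for large $b$, multiplication by $p_m^b$ identifies the complex of $\mcP_m[p_m^{-1}]$ in bidegree $(N,M)$ with the complex of $\mcP_m$ in bidegree $(N+mb,M+b)$. This gives (3).
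\end{proof}

\subsection{A lower bound}

\begin{prop}\label{prop lower}
For any $n\geq1$ and $d>n/2$, we have
$$r(n,d)+1\geq\alpha_{2d-n}-\beta_{3d-2n}.$$
\end{prop}

\begin{proof}
Set $\chi_m:=h^0_m-h^1_m$, and write $(N',M'):=(N+m,M+1)$. The first six terms of \eqref{eq LES} give
$$\chi_m(N,M)=\chi_m(N',M')-h^0_{m+1}(N',M')+c,$$
where $c$ is the rank of the map $H^1_m(N',M')\to H^1_{m+1}(N',M')$. Since $0\leq c\leq h^1_{m+1}(N',M')$, we get
\begin{equation}\label{eq two sided}
\chi_m(N',M')-h^0_{m+1}(N',M')\leq\chi_m(N,M)\leq\chi_m(N',M')-\chi_{m+1}(N',M').
\end{equation}
We iterate the left inequality with $m=2$. By Lemma \ref{lem localization},
\begin{align*}
\chi_2(N,M)&\geq q_2(N-2M)-\sum_{b\geq1}h^0_3(N+2b,M+b)\\
&\geq q_2(N-2M)-\sum_{s<N-3M}q_3(s).
\end{align*}
We now iterate the right inequality of \eqref{eq two sided} with $m=1$. By Lemma \ref{lem localization}, $\chi_1(N,N-d)=q_1(d)=0$ for large $N$. Hence
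$$h^1_1(n,n-d)\geq-\chi_1(n,n-d)\geq\sum_{N>n}\chi_2(N,N-d)\geq\sum_{N>n}\Big(q_2(2d-N)-\sum_{s<3d-2N}q_3(s)\Big).$$
All these sums are finite by \eqref{eq finite}. The result follows from \eqref{eq alpha beta} and Lemma \ref{lem dictionary}.
\end{proof}

\subsection{Invariants of \texorpdfstring{$\mcP_2$}{P2}}\label{ssec invariants}
In this subsection we prove that an invariant of $\mcP_2$ is determined by its coefficients at admissible partitions. The idea is to expand invariants around the series $v=z^2+z^3$.

Let $\mcB:=\Q[x_4,x_5,\dots]$ be the ring obtained from $\mcP_2[p_2^{-1}]$ by setting $p_2=p_3=1$ and $p_l=x_l$ for $l\geq4$. Since $p_2$ and $p_3$ are invariant, the derivations $\X_i$ act on $\mcB$. We define three additive weights on monomials by
$$\exc(x_l):=l-2,\qquad\ord(x_l):=l-3,\qquad\omega(x_l):=l-3-\left\lfloor\frac{l+1}4\right\rfloor,$$
the last one being used only for odd $l\geq5$. For $h\geq1$, we have
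\begin{equation}\label{eq omega}
\omega(x_{4h+1})=3h-2,\qquad\omega(x_{4h+3})=3h-1.
\end{equation}
Thus $\omega(x_5)<\omega(x_7)<\cdots$ is the list of the positive integers not divisible by $3$.

A monomial $p_2^{e_2}p_3^{e_3}\prod_{l\geq4}p_l^{e_l}$ of bidegree $(N,M)$ specializes to $x^e:=\prod_{l\geq 4}x_l^{e_l}$, and
\begin{equation}\label{eq exponents}
e_3=N-2M-\exc(x^e),\qquad e_2=\ord(x^e)-(N-3M).
\end{equation}
The specialization is therefore a bijection from the part of bidegree $(N,M)$ of $\mcP_2[p_2^{-1}]$ to the span of the monomials with $\exc(x^e)\leq N-2M$. As it commutes with the $\X_i$, it matches invariants with invariants. By Lemma \ref{lem localization}, the map
\begin{equation}\label{eq res}
\res:\{\text{invariants of }\mcB\}\longrightarrow\Q[x_5,x_7,x_9,\dots],
\end{equation}
which sets the variables of even index to $0$, is a ring isomorphism.

We need the following lemma, whose proof is postponed to Appendix \ref{appendix}.

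\begin{lem}\label{lem binomial}
Let $K\geq5$ be odd, and let $k:=\omega(x_K)+3$. There exist rational numbers $c_k,c_{k+1},\dots,c_K$, with $c_k=1$, such that
$$\sum_{l=k}^Kc_l\binom j{l-2j}=0\qquad\text{for all }j\geq2.$$
\end{lem}

It provides generators of the ring of invariants with triangular linear parts.

\begin{lem}\label{lem generators}
For each odd $K\geq5$, there is an invariant $g_K\in\mcB$ without constant term such that:
\begin{enumerate}
\item the linear part of $g_K$ is $x_{\omega(x_K)+3}$ plus a combination of variables of larger index;
\item the polynomials $\res(g_5),\res(g_7),\dots,\res(g_K)$ form a basis of $\Span(x_5,x_7,\dots,x_K)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq X}, for $j\geq2$ the constant term of $\X_{j-1}x_l$ is $\frac lj[z^l](z^2+z^3)^j=\frac lj\binom j{l-2j}$. Hence the linear part $\sum_{l\geq4}b_lx_l$ of any invariant satisfies
\begin{equation}\label{eq linear}
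\sum_{l\geq4}l\,b_l\binom j{l-2j}=0\qquad\text{for all }j\geq2.
\end{equation}
A linear form which satisfies \eqref{eq linear} and involves only even indices is zero. Indeed, if $2j$ is the largest index which appears, then the $j$-th equation reads $2j\,b_{2j}=0$.

With the notation of Lemma \ref{lem binomial}, set $L_K:=\sum_{l=k}^K(k\,c_l/l)\,x_l$. This form satisfies \eqref{eq linear}. Using \eqref{eq res}, let $g_K$ be the invariant such that $\res(g_K)$ is the sum of the terms of odd index of $L_K$. It has no constant term. Its linear part satisfies \eqref{eq linear} and agrees with $L_K$ at odd indices, so it is equal to $L_K$. This proves (1).

By (1), the invariants $g_5,g_7,\dots,g_K$ are linearly independent. Their images under $\res$ are then independent elements of $\Span(x_5,x_7,\dots,x_K)$, and (2) follows by comparing dimensions.
\end{proof}

\begin{prop}\label{prop invariants}
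Let $F\in\mcP_2$ be an invariant of bidegree $(N,M)$. If $[p_\rho]F=0$ for every admissible partition $\rho$, then $F=0$.
\end{prop}

\begin{proof}
Let $f\in\mcB$ be the specialization of $F$, and set $t:=N-3M$. Since $F$ contains no negative power of $p_2$, equation \eqref{eq exponents} shows that
\begin{equation}\label{eq order}
\ord(x^e)\geq t\quad\text{for every monomial $x^e$ of $f$.}
\end{equation}
Consider a monomial $p_\rho\in\mcP_2$ of bidegree $(N,M)$ whose specialization $x^e$ involves only odd indices. By \eqref{eq exponents}, $m_2(\rho)=\ord(x^e)-t$, while the sum in Definition \ref{def admissible} is $\ord(x^e)-\omega(x^e)$. Hence
\begin{equation}\label{eq admissible}
\rho\text{ is admissible}\iff\omega(x^e)\geq t.
\end{equation}
The assumption thus says that $\res(f)$ is a combination of monomials with $\omega(x^e)<t$.

By Lemma \ref{lem generators}, each $x_K$ is a linear combination of the $\res(g_{K'})$ with $K'\leq K$. Since $\omega(x_K)$ increases with $K$ and $\res$ is an injective ring morphism, we can write
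$$f=\sum_{e:\ \omega(x^e)<t}a_e\prod_Kg_K^{e_K},\qquad a_e\in\Q.$$
Suppose that the $a_e$ are not all zero. Among the $e$ with $a_e\neq0$, keep those for which $\sum_Ke_K$ is minimal. Among these, keep those for which $\omega(x^e)$ is minimal, and call $E$ the resulting set.

The homogeneous component of $f$ of degree $\min\sum_Ke_K$ is obtained by replacing each $g_K$ by its linear part in the terms kept at the first step. By Lemma \ref{lem generators}(1), the part of this component of smallest weight $\ord$ is
$$\sum_{e\in E}a_e\prod_Kx_{\omega(x_K)+3}^{e_K}.$$
The monomials in this sum are distinct, and their weight $\ord$ equals $\omega(x^e)<t$. This contradicts \eqref{eq order}. Hence $f=0$, and $F=0$.
\end{proof}

\subsection{An upper bound}
Let $a(n,d)$ be the number of admissible partitions of degree $d$ and of size greater than $n$.

\begin{prop}\label{prop upper}
The polynomials $K_\rho$, with $\rho$ admissible and $|\rho|>n$, generate $\mcI_n$. In particular, $r(n,d)+1\leq a(n,d)$ for $d>n/2$.
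\end{prop}

\begin{proof}
Fix $N>n$. By \eqref{eq pi K}, the morphism $\pi_N$ identifies the $\Lambda$-module $\mcI_{N-1}/\mcI_N$ with
$$\mcQ_N:=\Span\{p_\rho:\ \rho\text{ proper},\ |\rho|=N\},$$
on which $\gamma_i$ acts by $\D_i$. The orthogonal complement of $\mcQ_N$ in $\mcA_N$ is spanned by the monomials divisible by $p_1$. Hence the dual of $\mcQ_N$ is the sum of the parts of $\mcP_2$ of bidegrees $(N,M)$, and the transpose of $\D_i$ is $\X_i$.

A linear form on $\mcQ_N$ which vanishes on $\sum_i\D_i\mcQ_N$ and on all the admissible $p_\rho$ is therefore an invariant of $\mcP_2$ without admissible monomials. It is zero by Proposition \ref{prop invariants}. This means that
$$\mcI_{N-1}=\Span\{K_\rho:\ \rho\text{ admissible},\ |\rho|=N\}+\mm\mcI_{N-1}+\mcI_N.$$
We apply this equality for $N=n+1,n+2,\dots$, noting that $\mcI_N$ is zero in degree $d$ when $N\geq2d$. We obtain that the polynomials of the statement span $\mcI_n/\mm\mcI_n$. They generate $\mcI_n$ by induction on the degree. The inequality follows from Lemma \ref{lem dictionary}.
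\end{proof}

\begin{lem}\label{lem count}
Fix $n\geq1$ and $d>n/2$.
\begin{enumerate}
\item We have $a(n,d)\leq\alpha_{2d-n}$ and $a(n,d)\leq\alpha_{\lfloor4d/5\rfloor+1}$.
\item If $7d\leq5n+8$, then $a(n,d)=\alpha_{2d-n}-\beta_{3d-2n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $N>n$, and set $w:=2d-N$ and $t:=3d-2N=2w-d$. By \eqref{eq exponents} and \eqref{eq admissible} with $M=N-d$, the admissible partitions of size $N$ and degree $d$ are in bijection with the monomials $x^e$ in $x_5,x_7,\dots$ such that
\begin{equation}\label{eq conditions}
\exc(x^e)\leq w\qquad\text{and}\qquad\omega(x^e)\geq t.
\end{equation}
Note that these conditions ensure that the exponents in \eqref{eq exponents} are non-negative.

There are $q_2(w)$ monomials satisfying the first condition, since they correspond to the partitions of $w$ into odd parts once the parts equal to $1$ are removed. By \eqref{eq omega}, there are $\sum_{s<t}q_3(s)$ monomials which violate the second condition. From \eqref{eq omega} we also get, first for each variable and then for each monomial,
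\begin{equation}\label{eq compare}
\tfrac13\exc(x^e)\leq\omega(x^e)\leq\tfrac34\exc(x^e).
\end{equation}

The number of solutions of \eqref{eq conditions} is at most $q_2(w)$. If there is a solution, then $2w-d\leq3w/4$ by \eqref{eq compare}, that is $w\leq4d/5$. Summing over $N>n$ gives both inequalities of (1).

Assume now that $7d\leq5n+8$. Then $7d\leq5N+3$, which is equivalent to $3(t-1)\leq w$. By \eqref{eq compare}, every monomial which violates the second condition of \eqref{eq conditions} satisfies the first one. The number of solutions is then exactly $q_2(w)-\sum_{s<t}q_3(s)$. We obtain (2) by summing over $N>n$ and using \eqref{eq alpha beta}.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm main}]
The projection $\Lambda\to\mcS_n$ is a ring morphism which sends $\mcI_n$ onto $\mcR_n$. By Proposition \ref{prop upper}, the ideal $\mcR_n$ is generated by the $\overline K_\rho$ with $\rho$ admissible and $|\rho|>n$. Among these partitions, those without odd parts are the $[2^d]$ with $d>n/2$, and for them $\overline K_\rho=0$. This proves (1).

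In degree $d>n/2$, we are left with $a(n,d)-1$ polynomials which span the space of minimal relations. If $7d\leq5n+8$, then Lemma \ref{lem count} and Proposition \ref{prop lower} give
$$a(n,d)-1=\alpha_{2d-n}-\beta_{3d-2n}-1\leq r(n,d).$$
Hence these polynomials form a basis, and \eqref{eq main} holds.
\end{proof}

\section{Asymptotic number of relations}\label{sec asymptotic}

\begin{proof}[Proof of Theorem \ref{thm asymptotic}]
By Propositions \ref{prop lower} and \ref{prop upper} and Lemma \ref{lem count}, for every $d>n/2$ we have
\begin{equation}\label{eq sandwich}
\alpha_{2d-n}-\beta_{3d-2n}\leq r(n,d)+1\leq\min\left(\alpha_{2d-n},\ \alpha_{\lfloor4d/5\rfloor+1}\right).
\end{equation}
Moreover $r(n,d)=0$ for $d>3n/2$. Indeed, the Koszul complex shows that the degree $d$ part of $\Tor_1^{\mcS_n}(\mcA_n,\Q)$ is a subquotient of $\bigoplus_{i\leq n/2}\mcA_{n,d-i}$, and $\mcA_n$ vanishes in degrees at least $n$. We may thus assume that $d\leq3n/2$. By \eqref{eq HR}, uniformly for $1\leq s\leq3n$,
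\begin{equation}\label{eq estimates}
\alpha_s=\exp\left(\pi\sqrt{s/3}+o(\sqrt n)\right),\qquad\beta_s\leq\exp\left(\pi\sqrt{4s/9}+o(\sqrt n)\right).
\end{equation}

Suppose that $d\leq(5/6-\varepsilon)n$. If $3d\leq2n$, then $\beta_{3d-2n}=0$. Otherwise, we note that
$$\frac{2d-n}3-\frac{4(3d-2n)}9=\frac{5n-6d}9\geq\frac{2\varepsilon n}3.$$
By \eqref{eq estimates}, the ratio $\beta_{3d-2n}/\alpha_{2d-n}$ tends to $0$ uniformly in $d$. Then (1) follows from \eqref{eq sandwich}.

Suppose that $d\geq(5/6+\varepsilon)n$. Then $(2d-n)-4d/5\geq6\varepsilon n/5$. By \eqref{eq estimates}, the ratio $\alpha_{\lfloor4d/5\rfloor+1}/\alpha_{2d-n}$ tends to $0$ uniformly in $d$, which gives (2).

For (3), we apply (1) with $d=\lfloor(5/6-\varepsilon)n\rfloor$ and we let $\varepsilon$ tend to $0$. This gives $\log r(n)\geq(1-o(1))\,\pi\sqrt{2n/9}$. In the other direction, summing \eqref{eq sandwich} over $d\leq3n/2$ gives $r(n)\leq2n\,\alpha_{\lfloor6n/5\rfloor+1}$, so that $\log r(n)\leq(1+o(1))\,\pi\sqrt{2n/5}$. It remains to divide by $\log p(n)\sim\pi\sqrt{2n/3}$.
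\end{proof}

\section{Higher syzygies}\label{sec syzygies}

\begin{prop}\label{prop vanishing}
Let $m\geq1$ and $j\geq0$. If $H^j_m(N,M)\neq0$, then
$$N\geq(m+j)M+\binom{j+1}2.$$
\end{prop}

\begin{proof}
We use induction on $j$, for all $m$ simultaneously. The case $j=0$ follows from \eqref{eq finite}. Let $j\geq1$, and let $x$ be a non-zero class in $H^j_m(N,M)$. By Lemma \ref{lem localization}, there is a smallest integer $b\geq1$ such that $p_m^b\,x=0$. By \eqref{eq LES}, the non-zero class $p_m^{b-1}x$ comes from $H^{j-1}_{m+1}(N+mb,M+b)$. The induction hypothesis gives
$$N+mb\geq(m+j)(M+b)+\binom j2.$$
Hence $N\geq(m+j)M+jb+\binom j2$, and we conclude since $b\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm syzygies}]
By Lemma \ref{lem dictionary}(1), the ring $\Lambda$ is obtained from $\mcS_n$ by adding variables which act by zero on $\mcA_n$. Hence $\Tor_j^{\mcS_n}(\mcA_n,\Q)$ is a graded direct summand of $\Tor_j^\Lambda(\mcA_n,\Q)$. If it is non-zero in degree $d$, then $H^j_1(n,n-d)\neq0$ by Lemma \ref{lem dictionary}(2). Proposition \ref{prop vanishing} gives $n\geq(j+1)(n-d)+\binom{j+1}2$, that is $d\geq\frac{jn}{j+1}+\frac j2$.
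\end{proof}

\appendix

\section{Proof of Lemma \ref{lem binomial}}\label{appendix}
Set $s:=K-k$. By \eqref{eq omega}, there is an integer $h\geq1$ such that
$$(K,k,s)=(4h+1,\,3h+1,\,h)\qquad\text{or}\qquad(K,k,s)=(4h+3,\,3h+2,\,h+1).$$
In both cases, $K=2(h+s)+1$ and $k=2h+s+1$. The coefficient $\binom j{l-2j}$ vanishes unless $2j\leq l\leq3j$. Hence the only non-trivial equations are those with $h+1\leq j\leq h+s$. Once $c_k=1$ is fixed, we have $s$ equations in the $s$ unknowns $c_{k+1},\dots,c_K$. It is enough to prove that
$$\det\left(\binom{h+a}{k+b-2(h+a)}\right)_{1\leq a,b\leq s}\neq0.$$

The entry $(a,b)$ of this matrix counts the lattice paths with steps $(1,0)$ and $(1,1)$ from $A_a:=(-h-a,\,2h+2a)$ to $B_b:=(0,\,k+b)$. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the determinant is the number of families of vertex-disjoint paths from $A_1,\dots,A_s$ to $B_1,\dots,B_s$, each family being counted with the sign of the induced permutation.

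If $a'>a$, a path starting at $A_{a'}$ passes strictly above $A_a$. Two disjoint paths cannot exchange their vertical order, since the difference of their heights changes by at most $1$ at each step. Hence every disjoint family joins $A_a$ to $B_a$ for all $a$, and is counted positively. It remains to exhibit one such family.

A path from $A_a$ to $B_a$ has $h+a$ steps, of which $s+1-a$ are rising steps. We have $1\leq s+1-a\leq h+a$, so we can choose the path which takes all its rising steps first. Its height at abscissa $x$, for $-h-a\leq x\leq0$, is
$$\min\big(3(h+a)+x,\ k+a\big).$$
This quantity is strictly increasing in $a$, so these paths are disjoint. The determinant is therefore positive, and the lemma follows. \qed

\end{document}
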